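\documentclass[11pt,a4paper]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\CE}{\mathcal E}
\newcommand{\CS}{\mathcal S}
\newcommand{\id}{\mathrm{id}}
\newcommand{\push}{\mathrm{push}}
\newcommand{\pop}{\mathrm{pop}}
\newcommand{\ov}{\overline}
\def\inv{^{-1}}

\begin{document}

\title[Higher-order pushdown automata and the word problem]{On higher-order pushdown automata and the word problem for groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finitely generated group whose word problem is accepted by a
deterministic higher-order pushdown automaton, of any order, is virtually
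free. The same holds for non-deterministic automata of finite width. At order
two this settles the deterministic case of the question of which groups have
indexed word problem, and removes the hypotheses of accessibility and limited
erasing from a theorem of Gilman and Shapiro. The main step is a splitting
theorem valid for every kind of storage: the outermost pushdown can be
discarded on passing to the vertex groups of a graph of groups with finite
edge groups.
\end{abstract}
\maketitle

\section{Introduction}

The \textit{word problem} of a finitely generated group is the language of
words which represent the identity. Two classical theorems describe the groups
for which this language is simple. Anisimov \cite{Anisimov71} showed that it
is regular exactly when the group is finite. Muller and Schupp
\cite{Muller83}, together with Dunwoody \cite{Dunwoody85}, showed that it is
context-free exactly when the group is virtually free, and that it is then
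accepted by a deterministic pushdown automaton.

Finite automata and pushdown automata are the levels $0$ and $1$ of the
hierarchy of \textit{higher-order pushdown automata} \cite{Maslov76}, in which
the memory at each order is a stack of memories of the preceding order. Order
two gives Aho's \textit{indexed languages}, which are also the languages of
nested stack automata \cite{Aho68,Aho69}. Kambites, Silva and Steinberg
\cite{KSS07} draw attention to the problem of determining the groups with
indexed word problem, and give a short proof of Lisovik's theorem that such
groups have decidable rational subset problem. No examples other than the
virtually free groups are known; see \cite[Section~5]{Yuyama26} for a recent
account.

The closest earlier result which applies to a general class of groups is due
to Gilman and Shapiro \cite{Gilman98}. They proved that an
\textit{accessible} group is virtually free if its word problem is accepted,
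by final state and empty stack, by a deterministic nested stack automaton with
\textit{limited erasing}. The last condition bounds the amount of memory which
may be deleted without reading input. In another direction, Kuske and Lohrey
\cite{Kuske05} showed that only virtually free groups have Cayley graphs with
decidable monadic second-order theory. This does not settle the problem for
automata, since the configuration graph of an automaton merely maps onto the
Cayley graph. An automaton may, for example, record its entire input.

The aim of this paper is to prove the following theorem, which places no
restriction on the group, on the order or on erasing. Informally, an automaton
has \textit{finite width} if its language can be recognised while reading from
left to right and keeping only a bounded number of its configurations at a
time. This covers deterministic automata, history-deterministic automata and
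finite unions of these.

\begin{theorem}\label{thm_main}
Let $G$ be a finitely generated group. Then the following are equivalent:
\begin{itemize}
\item[(i)] $G$ is virtually free;
\item[(ii)] the word problem of $G$ is accepted by a deterministic pushdown
automaton of some order;
\item[(iii)] the word problem of $G$ is accepted by a pushdown automaton of
some order which has finite width.
\end{itemize}
\end{theorem}

Thus, on word problems of groups, the whole deterministic hierarchy collapses
to its first level. We do not settle the case of unrestricted
non-determinism, and so the question about indexed languages is not answered
in full.

The idea of the proof is as follows. A configuration which can lead to
acceptance determines a vertex of the Cayley graph. A given lower part of the
stack can therefore be uncovered at only a bounded number of vertices. If
small sets do not disconnect the graph, then we can follow any input
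approximately while steering around these vertices. The lower part of the
stack is then never needed again, and may be thrown away.

Section~\ref{sec_prelim} contains the definitions. In Section~\ref{sec_cuts}
we use the structure trees of Dicks and Dunwoody to split a group over finite
subgroups, in such a way that small sets do not disconnect the vertex groups.
In Section~\ref{sec_remove} we show that a pushdown whose old entries are
never uncovered can be removed from an automaton. Section~\ref{sec_steer}
contains the steering argument. Finally, in Section~\ref{sec_main} we combine
these results into a splitting theorem, deduce Theorem~\ref{thm_main} by
induction on the order, and pose two questions.

\section{Preliminaries}\label{sec_prelim}

In this section we fix our notation for groups and describe the automata with
which we shall work.

\subsection{Groups and Word Problems}

Let $G$ be a group with a finite generating set $\Sigma$ which is closed under
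inverses. We write $\ov u$ for the element represented by $u\in\Sigma^*$, and
$W_\Sigma(G)$ for the set of words $u$ with $\ov u=1$. The Cayley graph
$\Gamma$ has vertex set $G$ and an edge from $g$ to $ga$ for each
$a\in\Sigma$. Its metric $d$ is invariant under left multiplication. A path
\textit{avoids} a set $X\subseteq G$ if none of its vertices lies in $X$. The
distance from a vertex to the empty set is infinite.

\subsection{Storage Types and Automata}

We use storage types in the manner of Engelfriet \cite{Engelfriet91}. A
\textit{storage type} $\CS$ consists of a set $C$, an initial element
$c_0\in C$, and a set $F$ of partial maps from $C$ to $C$, called
\textit{instructions}, which includes the identity map $\id$.

The storage type $P(\CS)$ has as its underlying set the set $C^+$ of non-empty
finite sequences over $C$, which we call \textit{stacks}. The length of a
stack is its \textit{height}. The initial stack is $c_0$, of height one. The
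instructions are
\[
f\colon sc\mapsto s\,f(c)\quad(f\in F),\qquad
\push\colon sc\mapsto scc,\qquad
\pop\colon sc\mapsto s,
\]
where $s\in C^*$ and $c\in C$, and where $\pop$ is defined only if $s$ is
non-empty. Let $\CS_0$ be a storage type whose underlying set is finite, with
all partial maps as instructions, and put $\CS_{n+1}=P(\CS_n)$.

Our induction needs automata which can test their storage by means of an
alternating computation. An \textit{$\CS$-automaton with tests} over $\Sigma$
has a finite set $Q$ of states, an initial state $q_0$, and finite sets of
\begin{itemize}
\item \textit{test rules} $(p,f,R)$, and
\item \textit{moves} $(p,a,f,R,q)$,
\end{itemize}
where $p,q\in Q$, $a\in\Sigma\cup\{\varepsilon\}$, $f\in F$ and
$R\subseteq Q$. A \textit{configuration} is an element of $Q\times C$, and the
initial configuration is $(q_0,c_0)$.

The configurations which \textit{hold} are defined inductively: $(p,c)$ holds
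if there is a test rule $(p,f,R)$ such that $f(c)$ is defined and $(r,f(c))$
holds for all $r\in R$. A configuration therefore holds exactly if it is the
root of a finite proof tree. A move $(p,a,f,R,q)$ leads from $(p,c)$ to
$(q,f(c))$, reading $a$, provided that $f(c)$ is defined and $(r,f(c))$ holds
for all $r\in R$. A \textit{run} is a finite sequence of consecutive moves. A
configuration \textit{accepts} a word $w$ if some run from it reads $w$ and
ends at a configuration which holds. The language of the automaton is the set
of words accepted by the initial configuration.

Suppose that $R=\emptyset$ in every move, and that every test rule has the
form $(p,\id,\emptyset)$. Then the test rules just specify a set of final
states. For $\CS=\CS_n$ such an automaton is a \textit{pushdown automaton of
order $n$}. It is \textit{deterministic} if at most one move reading any given
$a\in\Sigma\cup\{\varepsilon\}$ applies at each configuration, and no other
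move applies where an $\varepsilon$-move does.

\subsection{Width}

A \textit{strategy of width $m$} for an automaton assigns to each word $u$ a
set $\sigma(u)$ of at most $m$ configurations, in such a way that
\begin{itemize}
\item[(i)] $\sigma(\varepsilon)$ consists of the initial configuration;
\item[(ii)] for $a\in\Sigma$, each member of $\sigma(ua)$ is reached from some
member of $\sigma(u)$ by a run reading $a$; and
\item[(iii)] if $u$ lies in the language of the automaton, then some member of
$\sigma(u)$ accepts $\varepsilon$.
\end{itemize}
We do not require $\sigma$ to be computable. An automaton has \textit{finite
width} if it has a strategy of some width $m$. For finite automata this notion
is due to Kuperberg and Majumdar \cite{Kuperberg19}; automata of width one are
called history-deterministic (see \cite{Guha24}). A deterministic automaton
has width one, since we may take the configuration reached immediately after
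the last letter of $u$ is read, if there is one.

The choice of generating set is immaterial. Indeed, an automaton can replace
each new generator by a fixed non-empty word in the old generators, keeping
the unread part of this word in its state. This preserves the storage type,
determinism and width.

\section{Small Cuts and Graphs of Groups}\label{sec_cuts}

In this section $G$ is an arbitrary finitely generated group with Cayley graph
$\Gamma$. Let $k\geq1$. We call a subgroup $H$ of $G$ \textit{$k$-linked} if
there is a constant $\rho\geq0$ with the following property: whenever
$X\subseteq G$ has at most $k$ elements, any two elements of $H$ at distance
greater than $\rho$ from $X$ are joined by a path in $\Gamma$ which avoids
$X$. Our aim is to build $G$ from $k$-linked subgroups. We begin with two
standard observations; compare \cite[Section~4]{Thomassen93}.

\begin{lemma}\label{lem_detour}
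For all $k$ and $e$ there is a number $\ell(k,e)$ with the following property.
If $|X|\leq k$, and two vertices at distance at most $e$ are joined by a path
avoiding $X$, then they are joined by such a path of length at most
$\ell(k,e)$.
\end{lemma}
\begin{proof}
Suppose not. After translating and passing to a subsequence, we have a fixed
vertex $y$ and sets $X_i$ of size at most $k$ such that $1$ and $y$ are joined
by a path avoiding $X_i$, but the least length of such a path tends to
infinity. Passing to a further subsequence, we may write $X_i=Y\cup Z_i$,
where $Y$ is fixed and $d(1,Z_i)\to\infty$. A path from $1$ to $y$ which
avoids $X_1$ also avoids $Y$, and hence avoids $X_i$ for all large $i$. This
is a contradiction.
\end{proof}

\begin{lemma}\label{lem_diameter}
Let $X$ be a set of at most $k$ vertices which separates two vertices
$g,h\notin X$, and suppose that no proper subset of $X$ separates them. Then
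$X$ has diameter at most $\ell(k,2)+1$.
\end{lemma}
\begin{proof}
Let $U$ and $V$ be the components of $\Gamma\setminus X$ containing $g$ and
$h$. By minimality, every vertex of $X$ has a neighbour in $U$ and a neighbour
in $V$. Let $x,y\in X$, and choose such neighbours $x_U$ and $x_V$ of $x$.
They are joined, through $y$, by a path avoiding $X\setminus\{y\}$. By
Lemma~\ref{lem_detour} some such path has length at most $\ell(k,2)$. It must
meet $X$, and so it passes through $y$.
\end{proof}

We shall use the following theorem of Dicks and Dunwoody
\cite[Theorems~II.1.5 and~II.2.20]{Dicks89}; see also \cite{Thomassen93}. The
\textit{boundary} of $A\subseteq G$ is the set of edges of $\Gamma$ which join
$A$ to its complement.

\begin{theorem}\label{thm_dd}
For each $n\geq1$ there is a $G$-invariant family $\CE$ of non-empty proper
subsets of $G$, closed under complementation, such that
\begin{itemize}
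\item[(i)] the members of $\CE$ have finite boundary and fall into finitely
many $G$-orbits;
\item[(ii)] every subset of $G$ with at most $n$ boundary edges is a finite
Boolean combination of members of $\CE$; and
\item[(iii)] $\CE$ is the set of oriented edges of a tree on which $G$ acts.
Complementation reverses orientation, and $A\supseteq B$ exactly if some
reduced path has first edge $A$ and last edge $B$.
\end{itemize}
\end{theorem}

\begin{proposition}\label{prop_split}
For every $k\geq1$, the group $G$ is the fundamental group of a finite graph
of groups whose edge groups are finite and whose vertex groups are finitely
generated $k$-linked subgroups of $G$.
\end{proposition}
\begin{proof}
Apply Theorem~\ref{thm_dd} with $n=k|\Sigma|$. The stabiliser of a member of
$\CE$ preserves its finite non-empty boundary, and so is finite. After
subdividing any inverted edges, which adds only vertices with finite
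stabilisers, we obtain a decomposition of $G$ as a finite graph of groups with
finite edge groups. Since $G$ is finitely generated, so are the vertex groups.
A finite subgroup is $k$-linked, with $\rho$ equal to its diameter. It remains
to treat an infinite stabiliser $H$ of a vertex $v$ of the original tree.

Let $A\in\CE$ point away from $v$. If $h\in H$, then $hA$ also points away
from $v$, and lies at the same distance from $v$. By (iii), either $hA=A$ or
$hA\cap A=\emptyset$. Thus for $h,h'\in H\cap A$ the element $h'h\inv$
stabilises $A$, and so $H\cap A$ is finite. It follows that every member of
$\CE$ meets $H$ in a finite or cofinite subset of $H$. By (ii), the same is
true of each of the finitely many components of $\Gamma\setminus X$ whenever
$|X|\leq k$. Exactly one of these components therefore contains all but
finitely many elements of $H$. Let $H_X$ be the finite set of elements of $H$
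which lie outside this component. Note that $H_{hX}=hH_X$ for $h\in H$.

Since $H$ is finitely generated, there is a constant $r$ such that any two
elements of $H$ are joined by a path which stays within distance $r$ of $H$.
Let $B$ be the ball of radius $r+\ell(k,2)+1$ about $1$. Let $K$ be the union
of the sets $H_Y$ for $Y\subseteq B$ with $|Y|\leq k$; this is a finite set.

Now suppose that $|X|\leq k$ and that $X$ separates two elements $g$ and $g'$
of $H\setminus X$. Choose a minimal subset $X'$ of $X$ which separates them.
It contains a vertex within distance $r$ of some $h\in H$, and so
$X'\subseteq hB$ by Lemma~\ref{lem_diameter}. At least one of $g$ and $g'$
lies in $H_{X'}\subseteq hK$. The distance from this element to $X$ is at most
the diameter of $B\cup K$, which we may take as $\rho$.
\end{proof}

The decomposition is allowed to depend on $k$. For this reason we shall need
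no accessibility hypothesis.

\section{Removing a Level of Storage}\label{sec_remove}

In this section we give a condition under which the outermost pushdown of an
automaton is superfluous. A strategy $\tau$ for a $P(\CS)$-automaton with
tests is called \textit{shallow} if each member of $\tau(ua)$ is reached from
a member of $\tau(u)$ by a run of the following kind: its first move reads $a$
and has instruction $\id$, its other moves read $\varepsilon$, and none of its
stacks has smaller height than the first.

The proof of the next result adapts a familiar construction, in which the
lower part of a stack is summarised by a set of states; compare
\cite{Engelfriet91,Walukiewicz01}.

\begin{proposition}\label{prop_remove}
If a language is accepted by a $P(\CS)$-automaton with tests which has a
shallow strategy of width $m$, then it is accepted by an $\CS$-automaton with
tests which has a strategy of width $m$.
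\end{proposition}
\begin{proof}
Let $\CB$ be the given automaton, with state set $Q$ and shallow strategy
$\tau$. We first add some states which have test rules but no moves. Add a
state $\top$ to the set $R$ in every move and test rule, and then add the rule
$(\top,\id,\emptyset)$. Next, for each $p\in Q$ add states $p'$ and $p''$ and
the rule $(p'',\id,\{p\})$. For each $\varepsilon$-move
$(p,\varepsilon,f,R,q)$, where $f$ may be $\push$ or $\pop$, add the rules
\[
(p',f,R\cup\{q'\})\qquad\text{and}\qquad(p'',f,R\cup\{q''\}).
\]
None of this changes the runs or the language of $\CB$. A configuration
$(p'',s)$ holds exactly if $(p,s)$ accepts $\varepsilon$, while a
configuration $(p',s)$ never holds. Let $Q^+$ be the enlarged state set. For a
stack $s$, let $T(s)$ be the set of $p\in Q^+$ such that $(p,s)$ holds, and
put $T(\varepsilon)=\emptyset$.

For $E\subseteq Q^+$ we define what it means to \textit{hold relative to $E$}.
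The definition is as before, except that $\pop$ may produce the empty
sequence, and $(p,\varepsilon)$ holds relative to $E$ exactly if $p\in E$.
This property is preserved when $E$ is enlarged. We make two observations,
for $c\in C$.
\begin{itemize}
\item[(1)] For $s\in C^*$, the configuration $(p,sc)$ holds if and only if
$(p,c)$ holds relative to $T(s)$.
\item[(2)] For $s\in C^+$ and $p,q\in Q$, the configuration $(p',c)$ holds
relative to $T(s)\cup\{q'\}$ if and only if some run reading $\varepsilon$
leads from $(p,sc)$ to $(q,s)$, with every stack but the last higher than $s$.
\end{itemize}
For (1), cut each branch of a proof tree where it first reaches the stack $s$,
or conversely graft on proof trees there. When $s$ is empty, use the fact that
every rule with instruction $\pop$ has $R\neq\emptyset$. For (2), note that
the singly primed states in a proof tree form one branch, which follows a
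sequence of $\varepsilon$-moves and can end only at $(q',\varepsilon)$. The
side branches contain no primed states, and they verify the sets $R$ of these
moves.

We now define an $\CS$-automaton with tests $\CC$. It has states $[p,E]$ for
$p\in Q^+$ and $E\subseteq Q^+$; we write $[R,E]=\{[r,E]\mid r\in R\}$. Each
test rule of the enlarged automaton gives test rules of $\CC$ as follows.
\begin{itemize}
\item A rule $(p,f,R)$ with $f\in F$ gives $([p,E],f,[R,E])$.
\item A rule $(p,\pop,R)$ gives $([p,E],\id,\emptyset)$ whenever
$R\subseteq E$.
\item A rule $(p,\push,R)$ gives $([p,E],\id,[D,E]\cup[R,D])$ for every
$D\subseteq Q^+$.
\end{itemize}
We claim that
\begin{itemize}
\item[(3)] $([p,E],c)$ holds in $\CC$ if and only if $(p,c)$ holds relative to
$E$.
\end{itemize}
Both directions are proved by induction on the size of a proof tree, for all
$E$ at once, and only the case of $\push$ needs comment. Suppose that $(r,c)$
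holds relative to $D$, and that $(q,c)$ holds relative to $E$ for all
$q\in D$. Placing $c$ beneath every stack in the first proof and grafting on
the others shows that $(r,cc)$ holds relative to $E$. Conversely, suppose that
we have proofs of $(r,cc)$ relative to $E$ for all $r\in R$. Cut each branch
where it first reaches a stack of height one, which must be $c$, and let $D$
be the set of states at the cuts. This yields proofs of $(r,c)$ relative to
$D$ for $r\in R$, and of $(q,c)$ relative to $E$ for $q\in D$. All of them are
smaller than the proof of $(p,c)$ with which we began. This proves (3).

The remaining states of $\CC$ are pairs $\langle p,E\rangle$ with $p\in Q$ and
$E\subseteq Q^+$. The initial state is $\langle q_0,\emptyset\rangle$, and the
only test rule for $\langle p,E\rangle$ is
$(\langle p,E\rangle,\id,\{[p'',E]\})$. The moves are of three kinds.
\begin{itemize}
\item[(a)] A move $(p,a,f,R,q)$ of $\CB$ with $f\in F$ gives the moves
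\[(\langle p,E\rangle,\ a,\ f,\ [R,E],\ \langle q,E\rangle).\]
\item[(b)] A move $(p,\varepsilon,\push,R,q)$ of $\CB$ gives, for every
$D\subseteq Q^+$, the moves
\[(\langle p,E\rangle,\ \varepsilon,\ \id,\ [D,E]\cup[R,D],\ \langle q,D\rangle).\]
\item[(c)] The same move gives, for every $D\subseteq Q^+$ and $r\in Q$, the
moves
\[(\langle p,E\rangle,\ \varepsilon,\ \id,\
[D,E]\cup[R,D]\cup\{[q',D\cup\{r'\}]\},\ \langle r,E\rangle).\]
\end{itemize}

Suppose that $\CC$ reaches $(\langle p,E\rangle,c)$ on reading $u$. We show by
induction on the run that $\CB$ can reach $(p,sc)$ on reading $u$, for some
$s\in C^*$ with $E\subseteq T(s)$. For a move of kind (a), this follows from
(1) and (3). For a move of kind (b) or (c), the same facts show that
$D\subseteq T(sc)$ and that $\CB$ can move to $(q,scc)$. In case (c), facts
(2) and (3) then supply a run from $(q,scc)$ to $(r,sc)$. This completes the
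induction. If moreover $(\langle p,E\rangle,c)$ holds, then $(p'',sc)$ holds,
so $(p,sc)$ accepts $\varepsilon$. Hence every word accepted by $\CC$ is
accepted by $\CB$.

In the other direction, send each configuration $(p,sc)$ of $\CB$ to
$(\langle p,T(s)\rangle,c)$. A run as in the definition of a shallow strategy
is a concatenation of pieces of three kinds: moves with an instruction in $F$,
pushes which are not undone during the run, and segments reading $\varepsilon$
which lead from a push to its matching pop. By (1), (2) and (3), these are
simulated by moves of kinds (a), (b) and (c) respectively, where we take
$D=T(sc)$. Also, if $(p,sc)$ accepts $\varepsilon$ then its image holds. It
follows that $\CC$ accepts every word accepted by $\CB$, and that the images
of the sets $\tau(u)$ form a strategy of width $m$ for $\CC$.
\end{proof}

\section{Word Problems of Linked Subgroups}\label{sec_steer}

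In this section we show that shallow strategies arise from linked subgroups.
This is where the geometry of the group meets the automaton.

\begin{proposition}\label{prop_steer}
Let $\CA$ be a $P(\CS)$-automaton with tests which accepts $W_\Sigma(G)$, has
state set $Q$ and has a strategy of width $m$. Put $k=m|Q|$, and let $H$ be an
infinite finitely generated $k$-linked subgroup of $G$. Then the word problem
of $H$ is accepted by a $P(\CS)$-automaton with tests which has a shallow
strategy of width $m$.
\end{proposition}

We keep these hypotheses throughout the section. Fix a finite generating set
$\Theta$ for $H$ which is closed under inverses, and let $\rho$ be as in the
definition of a $k$-linked subgroup.

Call a configuration of $\CA$ \textit{live} if it is reached from the initial
configuration by a run reading some word $u$, and it accepts some word $w$. In
this case $\ov u=\ov w\inv$, so the element $\ov u$ does not depend on the
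choice of $u$. We call it the \textit{position} of the configuration. For a
stack $s$, let $X(s)$ be the set of positions of the live configurations whose
stack is $s$, and put $X(\varepsilon)=\emptyset$. Then
\[|X(s)|\leq|Q|\qquad\text{for all } s\in C^*.\]

Let $\sigma$ be a strategy of width $m$ for $\CA$. Deleting all configurations
which are not live leaves a strategy, so we may assume that there are none.
For each word $u$, letter $a$ and member of $\sigma(ua)$, fix a run to that
member from a member of $\sigma(u)$, reading $a$. Concatenating these runs
gives each member of $\sigma(u)$ a \textit{history}. This is a run from the
initial configuration which reads $u$, consists of live configurations, and
passes through an \textit{ancestor} in $\sigma(u_0)$ for each prefix $u_0$ of
$u$.

The \textit{guard} of a member of $\sigma(u)$ is the longest proper prefix $s$
of its stack such that $d(\ov u,X(s))>\rho$. It exists because the empty
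prefix qualifies. Let $X_u$ be the union of the sets $X(s)$ as $s$ ranges over
the guards of the members of $\sigma(u)$. Then
\[|X_u|\leq k\qquad\text{and}\qquad d(\ov u,X_u)>\rho.\]

\begin{lemma}\label{lem_guard}
Suppose that the path labelled $w$ starting at $\ov u$ avoids $X_u$, and that
$d(\ov{uw},X_u)>\rho$. Let $\kappa'\in\sigma(uw)$ have ancestor
$\kappa\in\sigma(u)$, and let $s$ be the guard of $\kappa$. Then $s$ is a
proper prefix of every stack in the history between $\kappa$ and $\kappa'$,
and $s$ is a prefix of the guard of $\kappa'$.
\end{lemma}
\begin{proof}
The sequence $s$ can cease to be a proper prefix only through a pop which
leaves exactly the stack $s$. The resulting configuration would be live, so
its position would lie in $X(s)\subseteq X_u$. But this position is a vertex
of the given path. This proves the first assertion. The second follows, since
$d(\ov{uw},X(s))>\rho$.
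\end{proof}

We next translate each word $v\in\Theta^*$ into a word $u(v)\in\Sigma^*$ whose
path follows that of $v$ at a bounded distance. Since $H$ is infinite, we can
choose a set $D\subseteq H$ of $k+|Q|+1$ elements, including $1$, any two of
which are more than $2\rho$ apart. Put
\[
e=\max\{d(x,ty)\mid x,y\in D,\ t\in\Theta\cup\{1\}\}
\qquad\text{and}\qquad L=(|Q|+1)\,\ell(k,e).
\]
We shall arrange that $\ov{u(v)}\in\ov vD$. Put $u(\varepsilon)=\varepsilon$.
For $t\in\Theta$, we obtain $u(vt)$ by extending $u(v)$ in $|Q|+1$ steps,
which together form a \textit{round}. Each step ends at a point of $\ov{vt}D$,
called a \textit{stop}.

Suppose that the word constructed so far is $u$. At most $k$ points of
$\ov{vt}D$ lie within distance $\rho$ of $X_u$, and at most $|Q|$ have already
been used as stops in this round. Choose a point $z\in\ov{vt}D$ of neither
kind. Both $\ov u$ and $z$ lie in $H$ at distance greater than $\rho$ from
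$X_u$. Since $H$ is $k$-linked, they are joined by a path avoiding $X_u$.
Since $d(\ov u,z)\leq e$, Lemma~\ref{lem_detour} provides such a path of
length at most $\ell(k,e)$. The step consists of appending its label to $u$.

Thus a round adds at most $L$ letters and has $|Q|+1$ distinct stops, and
Lemma~\ref{lem_guard} applies to every step. The history of a member of
$\sigma(u(v))$ is divided into rounds by its ancestors.

\begin{lemma}\label{lem_height}
Consider a round in the history of a member of $\sigma(u(v))$, and let $n$ be
the least height of a stack in that round. Then every later stack in the
history has height at least $n$.
\end{lemma}
\begin{proof}
All stacks in the round have the same prefix $s$ of length $n-1$, and it is a
proper prefix of each of them. The set $X(s)$ has at most $|Q|$ elements, each
of which is within distance $\rho$ of at most one stop of the round. Hence
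some stop is at distance greater than $\rho$ from $X(s)$. The guard of the
ancestor at this stop has length at least $n-1$. By Lemma~\ref{lem_guard},
applied to each subsequent step in turn, this guard is a proper prefix of
every later stack.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_steer}]
Let $B$ be the ball of radius $L+e$ about $1$ in $G$. We define an automaton
$\CB$ over $\Theta$ which simulates $\CA$ by $\varepsilon$-moves, and records
in its state how far the simulation is from the true input. Its state set is
$Q\cup(Q\times B)$, and its initial state is $(q_0,1)$. Its test rules are
those of $\CA$, together with $((q,1),\id,\{q\})$ for each $q\in Q$. Its moves
are
\begin{itemize}
\item $((q,g),t,\id,\emptyset,(q,gt))$ for $q\in Q$ and $t\in\Theta$, whenever
$g,gt\in B$;
\item $((p,g),\varepsilon,f,R,(q,\ov a\inv g))$ for each move $(p,a,f,R,q)$ of
$\CA$, whenever $g,\ov a\inv g\in B$.
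\end{itemize}
If $\CB$ reaches $((q,g),s)$ on reading $v$, then $\CA$ reaches $(q,s)$ on
reading some word $u$ with $\ov ug=\ov v$. If the first configuration holds,
then $g=1$ and $\CA$ accepts $u$, so that $\ov v=1$. Thus $\CB$ accepts only
words in $W_\Theta(H)$.

For $v\neq\varepsilon$ and $\kappa\in\sigma(u(v))$, choose an occurrence
$\kappa_*$ of a configuration of least height in the last round of the history
of $\kappa$. For $v=\varepsilon$, let $\kappa_*$ be the initial configuration.
If $\kappa_*=(q,s)$ has position $x$, put
\[\widehat\kappa=((q,x\inv\ov v),s).\]
Since $d(x,\ov{u(v)})\leq L$ and $d(\ov{u(v)},\ov v)\leq e$, this is a
configuration of $\CB$. Let
$\tau(v)=\{\widehat\kappa\mid\kappa\in\sigma(u(v))\}$, a set of at most $m$
configurations.

Let $\lambda\in\sigma(u(vt))$ have ancestor $\kappa\in\sigma(u(v))$, and
consider the part of its history from $\kappa_*$ to $\lambda_*$. No stack on
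it is lower than that of $\kappa_*$. This follows from Lemma~\ref{lem_height}
if $v\neq\varepsilon$, and otherwise from the fact that the initial stack has
height one. Every position on it is within $L$ of $\ov{u(v)}$, and hence
within $L+e$ of $\ov{vt}$. Starting from $\widehat\kappa$, the automaton $\CB$
can therefore read $t$ and then simulate this part of the history, arriving at
$\widehat\lambda$. This is a run of the kind required of a shallow strategy.

Finally, suppose that $\ov v=1$. Let $w$ label a geodesic from $\ov{u(v)}$ to
$1$; its length is at most $e$. Since $\CA$ accepts $u(v)w$, some member of
$\sigma(u(v)w)$ accepts $\varepsilon$. Let $\kappa$ be its ancestor in
$\sigma(u(v))$. We obtain a run of $\CA$ from $\kappa_*$ to a configuration
which holds and has position $1$, and all positions on this run lie in $B$.
Simulating it shows that $\widehat\kappa$ accepts $\varepsilon$. Hence $\CB$
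accepts exactly $W_\Theta(H)$, and $\tau$ is a shallow strategy of width $m$.
\end{proof}

\section{The Splitting Theorem and its Consequences}\label{sec_main}

In \cite[Theorem~5.4]{KSS07} it is shown that many classes of word problems
are closed under forming graphs of groups with finite edge groups. The
following theorem goes in the opposite direction. It says that, for automata
of finite width with tests, such constructions account for everything that an
additional pushdown can contribute.

\begin{theorem}\label{thm_split}
Let $\CS$ be any storage type. Suppose that the word problem of a finitely
generated group $G$ is accepted by a $P(\CS)$-automaton with tests which has
finite width. Then $G$ is the fundamental group of a finite graph of finitely
generated groups with finite edge groups, in which the word problem of each
vertex group is accepted by an $\CS$-automaton with tests which has finite
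width.
\end{theorem}
\begin{proof}
Suppose that the automaton has state set $Q$ and a strategy of width $m$.
Apply Proposition~\ref{prop_split} with $k=m|Q|$. The word problem of a finite
vertex group is accepted by a deterministic automaton which ignores its
storage. For an infinite vertex group, apply Proposition~\ref{prop_steer} and
then Proposition~\ref{prop_remove}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
That (i) implies (ii) is proved in \cite{Muller83}, and (ii) implies (iii)
because deterministic automata have width one.

To see that (iii) implies (i), we show by induction on $n$ that a finitely
generated group is virtually free if its word problem is accepted by an
$\CS_n$-automaton with tests which has finite width. If $n=0$ then there are
only finitely many configurations. The word problem is therefore regular, and
the group is finite \cite{Anisimov71}. If $n>0$, then Theorem~\ref{thm_split}
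and the inductive hypothesis express the group as the fundamental group of a
finite graph of finitely generated virtually free groups with finite edge
groups. Such a group is virtually free, by \cite{Karrass73} or
\cite[Corollary~5.5]{KSS07}.
\end{proof}

Engelfriet and Vogler \cite{Engelfriet86} showed that nested stacks and
pushdowns of order two simulate each other deterministically. We therefore
obtain the theorem of Gilman and Shapiro without its hypotheses on
accessibility and erasing.

\begin{corollary}
A finitely generated group is virtually free if and only if its word problem
is accepted by a deterministic nested stack automaton.
\end{corollary}

The \textit{word tree} of $G$ is the rooted tree $\Sigma^*$ in which the
vertices belonging to $W_\Sigma(G)$ are marked. It is the unfolding of the
Cayley graph with the identity marked. Knapik, Niwi\'nski and Urzyczyn
\cite{Knapik02} showed that the trees generated by safe higher-order recursion
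schemes are exactly those generated by deterministic higher-order pushdown
automata.

\begin{corollary}
The word tree of a finitely generated group is generated by a safe
higher-order recursion scheme if and only if the group is virtually free.
\end{corollary}
\begin{proof}
An automaton which generates the word tree gives a deterministic automaton for
the word problem, in which the input letters select the branch to be followed.
So one implication follows from Theorem~\ref{thm_main}. Conversely, an element
of a virtually free group is specified by a reduced word in a free subgroup of
finite index and a coset representative. Keeping the first on a stack and the
second in the state gives a deterministic pushdown automaton which generates
the word tree.
\end{proof}

Our argument depends on the bound $|X_u|\leq k$, which fails in two natural
situations. If there is no bound on the width, then we must steer around the
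sets $X(s)$ of arbitrarily many configurations at once. If the automaton may
use the collapse operation of \cite{Hague17}, then it can pass below a guard
without uncovering it. We are left with the following question, whose first
part includes the remaining case of the problem about indexed languages.

\begin{question}
Must a finitely generated group be virtually free if its word problem is
accepted by
\begin{itemize}
\item[(i)] an arbitrary higher-order pushdown automaton?
\item[(ii)] a deterministic collapsible pushdown automaton?
\end{itemize}
\end{question}

\end{document}
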